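\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\var}{\text{-var}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\Div}{Div}

\begin{document}
\title{Stochastic transport equations with critical drift:\\
fractional regularity and sharp exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
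We consider linear stochastic transport and continuity equations whose drift
satisfies the Ladyzhenskaya--Prodi--Serrin condition, equality included. If the
drift has $s\ge0$ derivatives in $L^q_tL^p_x$ with $p,q\ge2$, we prove that
solutions of the transport equation with regular data have $1+s$ derivatives in
$L^m_{\loc}$, for all $m$ below an explicit exponent $m^*(d,p,q)$. This answers a
question of Beck, Flandoli, Gubinelli and Maurelli on fractional Sobolev spaces,
and weakens their assumptions at integer orders above one. For $s>0$ and $d\ge2$,
counterexamples show that the order $1+s$, the exponent $m^*$ and the restriction
$p,q\ge2$ are all optimal. If moreover $q\le m^*<\infty$, the exponent $m^*$ itself
is reached exactly when $s>d/m^*$.
\end{abstract}

\section{Introduction}

Let $W$ be a Brownian motion in $\R^d$, and let $b\colon[0,T]\times\R^d\to\R^d$
and $c\colon[0,T]\times\R^d\to\R$ be deterministic. We study the regularity in
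space of the solutions to three related equations:
\begin{enumerate}
\item the stochastic generalized transport equation
\begin{equation}\tag{sgTE}\label{sgTE}
du+(b\cdot\nabla u+cu)\,dt+\nabla u\circ dW=0,\qquad u|_{t=0}=u_0,
\end{equation}
which for $c=0$ is the stochastic transport equation (sTE);
\item the stochastic continuity equation
\begin{equation}\tag{sCE}\label{sCE}
du+\diverg(bu)\,dt+\nabla u\circ dW=0,\qquad u|_{t=0}=u_0;
\end{equation}
\item the equation of characteristics
\begin{equation}\tag{sDE}\label{sDE}
dX=b(t,X)\,dt+dW,\qquad X_0=x.
\end{equation}
\end{enumerate}
Any other nonzero noise intensity reduces to this one by a dilation of space.

\subsection{Aim of this paper}

Without noise, a solution of the transport equation is in general no smoother than
the drift. With noise it gains a derivative. Beck, Flandoli, Gubinelli and Maurelli
\cite[Theorems 1.1 and 2.17]{BFGM} proved that \eqref{sgTE} preserves
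$W^{1,m}_{\loc}$-regularity, for all finite $m$, when $b$ and $c$ satisfy the
Ladyzhenskaya--Prodi--Serrin (LPS) condition. They reached $W^{2,m}_{\loc}$ by
imposing that condition on $\nabla b$ and $\nabla c$ as well, indicated the
extension to higher integer orders, and left the fractional case open
\cite[Theorem 2.22 and Remark 2.23]{BFGM}. Here we
\begin{enumerate}
\item[(i)] prove the gain of one derivative at every real order;
\item[(ii)] remove the LPS condition from the derivatives of the coefficients, and
find the resulting integrability of the solution;
\item[(iii)] show that the exponents obtained are optimal.
\end{enumerate}

\subsection{Regularity assumptions on $b$ and $c$}

We write $L^qX=L^q(0,T;X)$, and $\BB_R$ for the ball of radius $R$ about the origin.

\begin{condition}[LPS]\label{LPS}
The field is a finite sum of terms, each belonging to $L^{q_0}L^{p_0}$ for some
$p_0\in(2,\infty]$, $q_0\in[2,\infty)$ with $d/p_0+2/q_0\le1$, or, if $d\ge3$, to
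$C([0,T];L^d)$.
\end{condition}

Derivatives are measured in $H^{s,p}=(1-\Delta)^{-s/2}L^p$ and in the larger space
$\tilde H^{s,p}=(1-\Delta)^{-s/2}\tilde L^p$, where
$\|f\|_{\tilde L^p}=\sup_z\|f\|_{L^p(z+\BB_1)}$. For $p,q\in[2,\infty]$ set
$m^*=\min\{m_1,m_2\}$, where
\[
m_1=\frac{d}{(d/p+2/q-1)_+},\qquad
m_2=\begin{cases}\dfrac{d-2}{(d/p-1)_+}& d\ge3,\\ 2& d=p=2,\\
\infty&\text{otherwise.}\end{cases}
\]
Then $m^*\ge p$, with equality for $q=2$. Moreover $m^*=\infty$ if and only if
$d/p+2/q\le1$ and $(d,p)\neq(2,2)$.

\subsection{Criticality}

The following heuristic explains $m^*$. To first order, the top derivatives of $u$
are integrals $\int\nabla f(r,x+W_r)\,dr$ with $f=(1-\Delta)^{s/2}b$. Such an
integral has the size of $Q=(\int|f|^2(r,x+W_r)\,dr)^{1/2}$, so we need
$Q\in L^m(dx\otimes\PP)$. Let $f$ be a bump of height one and radius $\eps$. If it
lasts for a time $\eps^2$, we compare $\eps^{1+d/m}$ with $\eps^{d/p+2/q}$ and find
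$m_1$. If it lasts for a time of order one, it is seen from a Wiener sausage. For
$d\ge3$ we then compare $\eps^{1+(d-2)/m}$ with $\eps^{d/p}$ and find $m_2$.

\subsection{Regularity results for the sPDEs}

Fix the probability density $\chi(y)=c_de^{-\sqrt{1+|y|^2}}$, which satisfies
$|\nabla\chi|\le\chi$. A \emph{regular solution} of \eqref{sgTE} is an adapted
distributional solution as in \cite[Definition 2.13]{BFGM}, weakly continuous in
time, with $\sup_t\E\int(|u(t)|^n+|\nabla u(t)|^n)\chi<\infty$ for all $n<\infty$.
Throughout, $\zeta\in C_c^\infty(\R^d)$ is an arbitrary cut-off function.

\begin{theorem}\label{main}
Let $b,c$ satisfy Condition~\ref{LPS} and let $u_0\in\tilde H^{1,n}$ for all
$1<n<\infty$. Then \eqref{sgTE} has a unique regular solution. Suppose in addition
that, for some $s\ge0$ and $p,q\in[2,\infty]$,
\[
b,c\in L^q\tilde H^{s,p},\qquad u_0\in\tilde H^{1+s,n}\quad\text{for all }1<n<m^*.
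\]
Then
\[
\sup_{t\le T}\E\|\zeta u(t)\|_{H^{1+s,m}}^m<\infty\qquad\text{for all }1<m<m^*.
\]
\end{theorem}

For $m\ge2$ the space $H^{1+s,m}$ is contained in the Slobodeckij space
$W^{1+s,m}$, so the conclusion holds there too. The case $m^*=\infty$ answers the
question in \cite{BFGM}.

\begin{corollary}
Let $s\ge0$, and let $(1-\Delta)^{s/2}b$ and $(1-\Delta)^{s/2}c$ belong to one of
the spaces listed in Condition~\ref{LPS}. If $u_0\in H^{1+s,n}$ for all
$1<n<\infty$, then $u(t)\in H^{1+s,m}_{\loc}$ a.s., for all $t$ and all
$1<m<\infty$.
\end{corollary}

The theorem is also new at integer orders. For example, an LPS drift with
$\nabla b\in L^2L^p$, $p\ge2$, gives $W^{2,m}_{\loc}$-solutions of the sTE for all
$m<p$. This holds even for $p=2$, whereas \cite{BFGM} requires $p=\infty$ at this
time integrability.

For \eqref{sCE}, the regularity results of \cite{BFGM} require $\diverg b$ to be an
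LPS field. This hypothesis can be dropped or weakened. Below, $u$ is the unique weak
solution of \cite[Theorems 3.14 and 3.16]{BFGM}.

\begin{theorem}\label{cont}
Let $b$ satisfy Condition~\ref{LPS}, $p,q\in[2,\infty]$, $s\ge0$, $1<m<m^*$ and
$u_0\in C_b^\infty$. Let $u$ solve \eqref{sCE}.
\begin{enumerate}
\item[(a)] If $b\in L^q\tilde H^{s,p}$, then
$\sup_t\E\|\zeta u(t)\|^m_{H^{s,m}}<\infty$.
\item[(b)] If $\diverg b\in L^q\tilde L^p$, then
$\sup_t\E\|\zeta u(t)\|^m_{W^{1,m}}<\infty$.
\end{enumerate}
\end{theorem}

First order Sobolev regularity was obtained for subcritical drifts in \cite{FF} and
for bounded drifts in \cite{MNP}. After \cite{BFGM}, it was proved for small
form-bounded drifts in \cite{KSS}, and at the level of flows for critical drifts in
\cite{RZ,KrM,LZ}. The other results beyond first order that we know concern
subcritical drifts. H\"older drifts generate flows with H\"older derivatives
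\cite{FGP,GG}, and \cite{FGP} also estimates the Jacobian in Sobolev spaces under
integrability conditions on $\diverg b$. Drifts with $k$ bounded derivatives
generate $W^{k+1,m}_{\loc}$-flows \cite{BN}. Drifts in $L^qW^{1,p}$ with
$d/p+2/q<1$ are treated in \cite{WDGL}.

\subsection{Results for the sDE}

\begin{corollary}\label{flow}
Let $b$ be as in Theorem~\ref{main}. The stochastic Lagrangian flow $X$ of
\cite[Theorem 4.5]{BFGM} satisfies $\sup_t\E\|\zeta X_t\|^m_{H^{1+s,m}}<\infty$ for
$1<m<m^*$.
\end{corollary}

\subsection{The limit exponent and counterexamples}

The exponent $m^*$ is reached when $L^qH^{s,p}$ is subcritical for the parabolic
scaling. Condition~\ref{LPS} then follows from the Sobolev embedding.

\begin{theorem}\label{endpoint}
Let $p,q\in[2,\infty]$, $m^*<\infty$ and $s>d/p+2/q-1$. If $b,c\in L^qH^{s,p}$ and
$u_0\in C_c^\infty$, then $u(t)\in H^{1+s,m^*}_{\loc}$ a.s., for every $t$.
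\end{theorem}

\begin{theorem}\label{counter}
Let $d\ge2$, $s>0$, $p,q\in[1,\infty]$ and $1<m<\infty$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\sigma>1+s$;
\item[(b)] $\sigma=1+s$ and $\min\{p,q\}<2$;
\item[(c)] $\sigma=1+s$, $p,q\ge2$ and $m>m^*$;
\item[(d)] $\sigma=1+s$, $p,q\ge2$, $m=m^*\ge q$ and $s\le d/p+2/q-1$.
\end{enumerate}
Then there are $u_0\in C_c^\infty$ and a compactly supported drift
$b\in L^2L^\infty\cap L^qH^{s,p}$, smooth for $t>0$, such that the regular solution
of the sTE satisfies, almost surely, $u(t)\notin H^{\sigma,m}_{\loc}$ for all
$t\in(0,T]$.
\end{theorem}

In particular, for $d\ge2$, $s>0$ and $2\le p<\infty$, all LPS drifts in
$L^2H^{s,p}$ produce $H^{1+s,p}_{\loc}$-solutions from smooth data if and only if
$s>d/p$.

\subsection{Concluding remarks}

For $d\ge2$, these theorems decide all exponents except $m=m^*$ in the range
$q>m^*$, $s\le d/p+2/q-1$. We do not settle that case, nor optimality for $d=1$. We
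also leave aside two further parts of the drift allowed in \cite{BFGM}, namely an
unbounded Lipschitz part and a small part in $L^\infty L^d$.

\section{Regularity for sTE and sCE}

\subsection{Strategy of proof}

We prove a priori estimates for smooth data, where smooth means bounded with all
derivatives. From \cite{BFGM} we take the idea that moments of derivatives solve a
parabolic system, in whose energy estimate one derivative of the coefficients can be
integrated by parts; see also the tensor formulation in \cite{LZ}. We add three steps.

First, we damp the moments by an exponential functional of the path. The energy
estimate then needs no assumption on the size of the coefficients. Second, Cauchy's
formula turns this into a multilinear estimate, which accepts coefficients far
outside the LPS class. Third, for fractional orders we truncate the coefficients in
frequency but keep the original characteristics. The use of such truncations is
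modelled on Meyer's argument for composition operators \cite{Me}.

The Mikhlin, Littlewood--Paley, Bernstein, Khintchine and Fefferman--Stein
inequalities are used in their standard forms \cite{Gr}.

\subsection{Preparation}

Fix $t\in(0,T]$; no constant below depends on $t$. Let $\lambda$ be the image of
$dy\otimes\PP$ under $(y,\omega)\mapsto(y+W_r-W_t)_{r\in[0,t]}$, and let $\xi$
denote the canonical path. Under $\lambda$, in either direction of time, $\xi$ is a
Brownian motion started from Lebesgue measure. Let $\mu=\chi(\xi_t)\lambda$, a
probability measure. The density of $\xi_r$ under $\mu$ is at most $C\chi$. Define
\[
Q(f)=\Big(\int_0^t|f(r,\xi_r)|^2dr\Big)^{1/2},\qquad
[f]_m=\sup_{z\in\R^d}\|Q(f(\cdot,\cdot+z))\|_{L^m(\mu)}.
\]
For $m\ge1$, Minkowski's inequality gives $[K*f]_m\le\|K\|_{L^1}[f]_m$ for spatial
convolutions.

\begin{lemma}\label{occ}
Let $2\le p<\infty$ and $2\le q\le\infty$.
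\begin{enumerate}
\item[(i)] $\|Q(f)\|_{L^m(\lambda)}\le C\|f\|_{L^qL^p}$ for all finite $m\in[p,m^*]$.
\item[(ii)] $[f]_m\le C\|f\|_{L^q\tilde L^p}$ for $1\le m<m^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $m=p$ is Minkowski's inequality. Let $m>p$ and define $\tilde q$ by
$d/p+2/\tilde q=1+d/m$. By the definition of $m^*$ we have
$2<\tilde q\le\min\{q,m\}$, and $\tilde q=m$ is possible only if $p>2$. Put
$(P,S,M)=\frac12(p,\tilde q,m)$ and $h=|f|^2$. We may take $h$ bounded and compactly
supported.

The operator $\mathcal Gh(r)=\int_r^te^{(\rho-r)\Delta/2}h(\rho)\,d\rho$ maps
$L^\alpha L^\beta$ into $L^{\alpha_1}L^{\beta_1}$ whenever
\begin{equation}\label{scal}
\tfrac d2\big(\tfrac1\beta-\tfrac1{\beta_1}\big)+\tfrac1\alpha-\tfrac1{\alpha_1}=1
\end{equation}
and one of the following holds:
\begin{itemize}
\item $1<\alpha<\alpha_1<\infty$ and $1\le\beta\le\beta_1\le\infty$
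(Hardy--Littlewood--Sobolev in time);
\item $1<\alpha=\alpha_1<\infty$ and $1<\beta<\beta_1<\infty$ (maximal regularity
\cite{Kr} and Sobolev's inequality).
\end{itemize}
Let $\Gamma_\kappa(r,x)=\E(\int_r^th(\rho,x+W_\rho-W_r)\,d\rho)^\kappa$. The Markov
property gives $\Gamma_\kappa=\kappa\,\mathcal G(h\Gamma_{\kappa-1})$ for
$\kappa\ge1$. Hence
\[
\|Q(f)\|_{L^m(\lambda)}^m=M\iint h\,\Gamma_{M-1}
\le M\|h\|_{L^SL^P}\|\Gamma_{M-1}\|_{L^{S'}L^{P'}},
\]
and it suffices to bound the last norm by $C\|h\|_{L^SL^P}^{M-1}$.

If $M\le2$, Jensen's inequality gives $\Gamma_{M-1}\le(\mathcal Gh)^{M-1}$, and we
use $(\alpha,\beta)=(S,P)$, $(\alpha_1,\beta_1)=(M-1)(S',P')$. If $M>2$, it gives
$\Gamma_{M-1}\le(M-1)\mathcal G(h\Gamma_{M-1}^\kappa)$ with $\kappa=\frac{M-2}{M-1}$.
We then use $(\alpha_1,\beta_1)=(S',P')$, $\frac1\alpha=\frac1S+\frac\kappa{S'}$,
$\frac1\beta=\frac1P+\frac\kappa{P'}$, and absorb the finite factor
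$\|\Gamma_{M-1}\|^\kappa$. In both cases
\[
\tfrac1\alpha-\tfrac1{\alpha_1}=M'\big(\tfrac1S-\tfrac1M\big),\qquad
\tfrac1\beta-\tfrac1{\beta_1}=M'\big(\tfrac1P-\tfrac1M\big),
\]
so \eqref{scal} and one of the two alternatives hold.

(ii) Choose a finite $n\in[p,m^*]$ with $n>m$. For a unit cube $K$, H\"older's
inequality and (i) give
\[
\|Q(f1_K)\|_{L^m(\mu)}\le C\mu(\xi\text{ meets }K)^{1/m-1/n}\|f\|_{L^q\tilde L^p}.
\]
These probabilities decay exponentially in the distance of $K$ from the origin, so we
can sum over a tiling.
\end{proof}

Condition~\ref{LPS} enters the estimates through the following consequence
\cite[Lemma 2.11]{BFGM}: for each $\delta>0$ there is $g_\delta\in L^1(0,T)$ with
\begin{equation}\tag{F}\label{F}
\int|f(r)|^2\phi^2\le\delta\int|\nabla\phi|^2+g_\delta(r)\int\phi^2,
\qquad\phi\in H^1(\R^d).
\end{equation}
For $C([0,T];L^d)$, first split off a bounded part. Constants may depend on the
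numbers $\|g_\delta\|_{L^1}$. Property \eqref{F} is preserved, with uniform constants,
by sums, by mollification in $(r,x)$, and by spatial convolution with kernels bounded
in $L^1$.

For smooth $b$, the backward characteristic from $(t,y)$ is
\[
Y^y_r=y-\int_r^tb(\rho,Y^y_\rho)\,d\rho+W_r-W_t,\qquad r\in[0,t].
\]
Let $\nu$ be the law of $Y^y$ under $\chi(y)dy\otimes\PP$.

\begin{lemma}\label{gir}
If $f$ is smooth and satisfies \eqref{F}, then $\int e^{\kappa Q(f)^2}d\mu\le C_\kappa$
and $[f]_n\le C_n$ for all $\kappa,n<\infty$. If $b$ is smooth and satisfies
\eqref{F}, then $\mathcal E=d\nu/d\mu$ is bounded in every $L^n(\mu)$. In particular
\begin{equation}\label{transfer}
\|\Psi\|_{L^m(\nu)}\le C\|\Psi\|_{L^n(\mu)}\qquad\text{for }m<n .
\end{equation}
\end{lemma}

\begin{proof}
The function $w(r,y)=\E\exp(\kappa\int_0^r|f|^2(\rho,y+W_\rho-W_r)\,d\rho)$ solves
$\partial_rw=\frac12\Delta w+\kappa|f|^2w$ with $w(0)=1$. Multiply by $\chi w$ and
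apply \eqref{F} to $\sqrt\chi\,w$ with $\delta$ small. Gronwall's lemma gives
$\int\chi w^2\le C$, uniformly over translates of $f$. By Girsanov's theorem in
reversed time, $\mathcal E$ is the exponential of a martingale with bracket $Q(b)^2$.
Hence $\int\mathcal E^nd\mu\le(\int e^{2n^2Q(b)^2}d\mu)^{1/2}$.
\end{proof}

\subsection{Estimates for the parabolic deterministic equation}

A \emph{coefficient} is a tuple $B=(B^0,\dots,B^d)$ of smooth fields of complex square
matrices. We write $|B|$ for its Euclidean norm and
$\Div B=B^0+\sum_{i=1}^d\partial_iB^i$. For a path $\xi$, let $R(B)=R_t$, where
\[
\dot R_r=\Div B(r,\xi_r)R_r,\qquad R_0=I.
\]

\begin{lemma}\label{damp}
For each even $n$ there are $K,C$, independent of $B$, such that
\[
\int|R(B)|^ne^{-KQ(B)^2}d\mu\le C.
\]
\end{lemma}

\begin{proof}
Separating real and imaginary parts, we may assume that $B$ is real. Let
\[
w(r,y)=\E\Big[R_r^{\otimes n}\exp\Big(-K\int_0^r|B|^2(\rho,\xi_\rho)\,d\rho\Big)\Big],
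\qquad\xi_\rho=y+W_\rho-W_r .
\]
This function is bounded together with its spatial derivatives. By the Feynman--Kac
formula,
\[
\partial_rw=\tfrac12\Delta w+(\Div B_{(n)})w-K|B|^2w,\qquad w(0)=I^{\otimes n}.
\]
Here $B^i_{(n)}$ is the sum of the actions of $B^i$ on the $n$ factors, so its
operator norm is at most $n|B^i|$. Multiply by $\chi w$ and integrate by parts in the
Laplacian and in the terms $\partial_iB^i_{(n)}$. Since $|\nabla\chi|\le\chi$,
\[
\frac12\frac d{dr}\int\chi|w|^2\le\int\chi\Big(-\tfrac12|\nabla w|^2
+\big(\tfrac12+2n|B|\big)|w||\nabla w|+2n|B||w|^2-K|B|^2|w|^2\Big).
\]
For $K=5n^2$ the right side is at most $\frac54\int\chi|w|^2$. Thus
$\int\chi|w(t)|^2\le C$. This proves the lemma, because $|R|^n$ is a linear function
of $R^{\otimes n}$.
\end{proof}

For a fixed path, $R(B+\sum z_iF_i)$ is entire in $z\in\mathbb C^l$. We denote its
derivative $\partial_{z_1}\cdots\partial_{z_l}$ at zero by $R^{(l)}(B)[F_1,\dots,F_l]$.

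\begin{lemma}\label{multi}
Let $B$ satisfy \eqref{F}, and let $F_1,\dots,F_l$ be arbitrary coefficients, $l\ge0$.
If $1/m>\sum_i1/n_i$, then
\[
\|R^{(l)}(B)[F_1,\dots,F_l]\|_{L^m(\mu)}\le C\prod_{i=1}^l\|Q(F_i)\|_{L^{n_i}(\mu)}.
\]
\end{lemma}

\begin{proof}
Normalize $\|Q(F_i)\|_{L^{n_i}(\mu)}=1$. For $h\in\mathbb N_0^l$ let
\[
A_h=\{2^{h_i}\le1+Q(F_i)<2^{h_i+1}\text{ for all }i\}.
\]
If $|z_i|=2^{-h_i}$, then $Q(B+\sum z_iF_i)\le Q(B)+2l$ on $A_h$. By
Lemmas~\ref{gir} and~\ref{damp} and the Cauchy--Schwarz inequality,
$1_{A_h}R(B+\sum z_iF_i)$ is therefore bounded in every $L^n(\mu)$, uniformly in $h$
and $z$. Cauchy's formula on this torus shows the same for
\[
Z_h=2^{-|h|}1_{A_h}\big|R^{(l)}(B)[F_1,\dots,F_l]\big|,\qquad |h|=\textstyle\sum_ih_i.
\]
For every $\eps>0$,
\[
\big|R^{(l)}(B)[F_1,\dots,F_l]\big|\le\prod_i(1+Q(F_i))^{1+\eps}\sum_h2^{-\eps|h|}Z_h .
\]
The last sum has moments of all orders. Take $\eps$ small and apply H\"older's
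inequality.
\end{proof}

\subsection{Main result on a priori estimates}

Write $\mathcal LV\,dt=dV+b\cdot\nabla V\,dt+\nabla V\circ dW$. For smooth data, the
system
\begin{equation}\label{system}
\mathcal LV=(\Div B)V,\qquad V|_{t=0}=V_0
\end{equation}
is solved by characteristics: $V(t,y)$ is $R(B)V_0(\xi_0)$ evaluated at $\xi=Y^y$.
We accordingly identify functionals of $\xi$ with random functions of $y$.

\begin{theorem}\label{apriori}
Let $s>0$, $2\le p<\infty$, $2\le q\le\infty$ and $1<m<m_0<m^*$. Let $a=(b,B)$ and
$V_0$ be smooth, and let $a$ satisfy \eqref{F}. Then
\[
\E\|\zeta V(t)\|_{H^{s,m}}^m\le C.
\]
The constant depends on the data only through the constants in \eqref{F} and the
norms $\|a\|_{L^q\tilde H^{s,p}}$, $\|V_0\|_{\tilde H^{s,m_0}}$ and
$\|V_0\|_{\tilde L^n}$, $n<\infty$. Moreover, $\E\int\chi|V(t)|^n\le C_n$ for all
$n<\infty$, with constants depending only on \eqref{F} and the $\tilde L^{n'}$-norms
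of $V_0$, $n'<\infty$.
\end{theorem}

\begin{proof}
The last assertion follows from Lemma~\ref{multi} with $l=0$ and \eqref{transfer}.

Write $s=k+\theta$ with $k\in\mathbb N_0$ and $0\le\theta<1$. Take $\delta=0$ if
$\theta=0$, and $0<\delta<\theta/2$ otherwise. Choose $\delta$ and $\eta>0$ so small that
\begin{equation}\label{room}
\frac{s+2\delta}{sm_0}+(k+3)\eta<\frac1m,\qquad\text{and set}\qquad
\frac1{m(\tau)}=\frac{\tau}{sm_0}+\eta\quad(0\le\tau\le s).
\end{equation}
Let $S_j$ be the usual smooth cut-off to frequencies of size at most $2^{j+1}$, and put
$\Delta_0=S_0$, $\Delta_j=S_j-S_{j-1}$. A Fourier multiplier has \emph{order} $\tau$ if
its symbol satisfies $|\partial^\alpha\pi|\le C_\alpha(1+|\cdot|)^{\tau-|\alpha|}$ for
all $\alpha$.

\smallskip
\emph{Step 1: Interpolation.} We claim that, for $\Pi$ of order $\tau\in[0,s]$,
\begin{equation}\label{interp}
[\Pi a]_{m(\tau)}+\|\Pi V_0\|_{\tilde L^{m(\tau)}}\le C,
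\end{equation}
uniformly over families with the same constants $C_\alpha$.

Multipliers of order zero are bounded on $\tilde L^p$, by Mikhlin's theorem and the
rapid decay of their kernels at infinity. For $\tau=s$, Lemma~\ref{occ}(ii) thus gives
$[\Pi a]_{m_0}\le C$. In particular $[\Delta_ja]_{m_0}\le C2^{-js}$, while
$[\Delta_ja]_n\le C_n$ for all $n$ by Lemma~\ref{gir}. If $\tau<s$, H\"older's
inequality yields $[\Delta_ja]_{m(\tau)}\le C2^{-j\tau'}$ for some $\tau'>\tau$. On
the frequencies of $\Delta_j$, $\Pi$ is convolution with a kernel of $L^1$-norm
$O(2^{j\tau})$, so we can sum over $j$. The argument for $V_0$ is identical.

\smallskip
\emph{Step 2: Graded systems.} Let $E=E_0\oplus\dots\oplus E_k$ be a Euclidean space,
and put $E_h=0$ for $h>k$. A \emph{graded datum} $\cD$ consists of coefficients $B_i$
and smooth functions $v_i$, $0\le i\le k$. The matrices in $B_i$ map each $E_h$ into
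$E_{h+i}$, and $v_i$ takes values in $E_i$. We call $i$ the degree of $B_i$ and $v_i$.
For $0\le\tau\le\theta$ define
\[
\Phi(\cD)=R\Big(\sum_iB_i\Big)\sum_iv_i(\xi_0),\qquad
|\cD|_\tau=\sum_i\big([B_i]_{m(i+\tau)}+\|v_i\|_{\tilde L^{m(i+\tau)}}\big).
\]
Suppose that $B_0$ satisfies \eqref{F} and $|\cD|_0\le C$. We claim that, for $l\le2$
and $\tau_1+\dots+\tau_l\le\theta+2\delta$,
\begin{equation}\label{graded}
\|\Phi^{(l)}(\cD)[\cD_1,\dots,\cD_l]\|_{L^m(\nu)}\le C\prod_{i=1}^l|\cD_i|_{\tau_i}.
\end{equation}
Indeed, $R^{(h)}(B_0)[F_1,\dots,F_h]$ raises the degree by the sum of the degrees of
the $F_i$. Expanding $R$ about $B_0$, we see that the derivative in \eqref{graded} is
a finite linear combination of terms
\begin{equation}\label{term}
R^{(h)}(B_0)[F_1,\dots,F_h]\,v(\xi_0).
\end{equation}
Each of $\cD_1,\dots,\cD_l$ supplies exactly one of the factors $F_1,\dots,F_h,v$. The
other factors come from $\cD$, and the coefficients among them have positive degree.
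The degrees add up to at most $k$, so there are at most $k+3$ factors.

Give a factor of degree $i$ the \emph{order} $i$ if it comes from $\cD$, and
$i+\tau_j$ if it comes from $\cD_j$. The orders add up to at most $s+2\delta$. Measure
a factor of order $\tau$ with the exponent $m(\tau)$. Then \eqref{graded} follows from
Lemma~\ref{multi}, H\"older's inequality, \eqref{room} and \eqref{transfer}.

\smallskip
\emph{Step 3: Integer derivatives.} Differentiating \eqref{system} gives
\[
\mathcal L\partial^\alpha V=\sum_{\beta\le\alpha}\binom\alpha\beta
(\Div\partial^\beta B)\,\partial^{\alpha-\beta}V
-\sum_{0<\beta\le\alpha}\binom\alpha\beta\partial^\beta b\cdot\nabla\partial^{\alpha-\beta}V.
\]
Give $\partial^\alpha V$ the degree $|\alpha|$. A term of the first sum raises the
degree by $|\beta|$. A term of the second raises it by $|\beta|-1$, and
$\partial^\beta b$ is a derivative of a derivative of $b$ of order $|\beta|-1$. Hence
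$\bV=(\partial^\alpha V(t))_{|\alpha|\le k}$ equals $\Phi(\cD(\ba))$, where
$\ba=(a,V_0)$ and $\cD(\cdot)$ is linear. The components of $\cD(\ba)$ of degree $i$
are constant linear combinations of derivatives of $\ba$ of order $i$. By
\eqref{interp},
\begin{equation}\label{size}
|\cD(\Pi\ba)|_\tau\le C\qquad\text{if $\Pi$ has order }\tau\in[0,\theta].
\end{equation}
Thus \eqref{graded} with $l=0$ gives $\|\bV\|_{L^m(\nu)}\le C$. This proves the theorem
for $\theta=0$.

\smallskip
\emph{Step 4: Truncated coefficients.} Let $\theta>0$ and $\theta'=\theta/2+\delta$. Put
\[
\ba_j=S_j\ba,\qquad\be_j=\ba-\ba_j,\qquad\bV^j=\Phi(\cD(\ba_j)).
\]
The functional $\bV^j$ is still evaluated along the characteristics of $b$. As in
Step~3, $\|\bV^j\|_{L^m(\nu)}\le C$. We prove that
\begin{equation}\label{squares}
\Big\|\Big(\sum_j4^{j\theta}|\bV-\bV^j|^2\Big)^{1/2}\Big\|_{L^m(\nu)}
+\Big\|\Big(\sum_j4^{j(\theta-1)}|\nabla_y\bV^j|^2\Big)^{1/2}\Big\|_{L^m(\nu)}\le C.
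\end{equation}
The multipliers $2^{j\theta'}(1-S_j)$ and $2^{j(\theta'-1)}\nabla S_j$ have order
$\theta'$, uniformly in $j$. Since $0<\theta<1$, the finite sums
\begin{equation}\label{signs}
\sum_j\pm2^{j\theta}(1-S_j),\qquad\sum_j\pm2^{j(\theta-1)}\nabla S_j
\end{equation}
have order $\theta$, uniformly in the signs and in the number of terms.

By Taylor's formula,
\[
\bV-\bV^j=\Phi'(\cD(\ba))[\cD(\be_j)]
-\int_0^1(1-\kappa)\,\Phi''(\cD(\ba-\kappa\be_j))[\cD(\be_j),\cD(\be_j)]\,d\kappa .
\]
By \eqref{graded} and \eqref{size} with $\tau_1=\tau_2=\theta'$, the integral is
$O(2^{-j(\theta+2\delta)})$ in $L^m(\nu)$. Its contribution to \eqref{squares} is
therefore summable. The first term is a fixed linear operator applied to $\be_j$. By
\eqref{signs} and \eqref{graded} with $\tau_1=\theta$, all the signed sums
$\sum_j\pm2^{j\theta}\Phi'(\cD(\ba))[\cD(\be_j)]$ are uniformly bounded in $L^m(\nu)$.
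Khintchine's inequality now bounds the first norm in \eqref{squares}.

For the second norm, regard $\bV^j$ as a function of time as well. It solves a system
$\mathcal L\bV^j=M_j\bV^j$, where $M_j$ is $\Div$ applied to the sum of the
coefficients in $\cD(\ba_j)$. Hence
\[
\mathcal L\partial_i\bV^j=M_j\partial_i\bV^j-\partial_ib\cdot\nabla\bV^j+(\partial_iM_j)\bV^j .
\]
Give each component of $\partial_i\bV^j$ the same degree as the corresponding component
of $\bV^j$. Then $(\bV^j,\nabla\bV^j)$ solves a graded system with datum
$\cD^\flat(\ba_j)+\cD^\sharp(\nabla\ba_j)$. Here $\cD^\sharp$ is linear, and consists of
the terms $\partial_iM_j$ and the initial value of $\nabla\bV^j$. The affine map
$\cD^\flat$ contains everything else, including the fixed terms $\partial_ib$, which
have degree zero.

The analogues of \eqref{size} hold for $\cD^\sharp$ and for the linear part of
$\cD^\flat$. Since $\bV^j$ does not depend on $\cD^\sharp$, and $\nabla\bV^j$ depends
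on it linearly,
\begin{align*}
(0,\nabla\bV^j)&=\Phi'(\cD^\flat(\ba_j))[\cD^\sharp(\nabla\ba_j)]\\
&=\Phi'(\cD^\flat(\ba))[\cD^\sharp(\nabla\ba_j)]
-\int_0^1\Phi''(\cD^\flat(\ba-\kappa\be_j))
[\cD^\flat(\ba)-\cD^\flat(\ba_j),\cD^\sharp(\nabla\ba_j)]\,d\kappa .
\end{align*}
The integral is $O(2^{-j\theta'}2^{j(1-\theta')})=O(2^{j(1-\theta-2\delta)})$ in
$L^m(\nu)$. The first term is handled by \eqref{signs} and Khintchine's inequality, as
before. This proves \eqref{squares}.

\smallskip
\emph{Step 5: Conclusion.} Let $\mathcal M$ be the Hardy--Littlewood maximal operator.
For $j\ge1$,
\[
|\Delta_j(\zeta\bV)|\le C\mathcal M\big(\zeta(\bV-\bV^j)\big)
+C2^{-j}\mathcal M\big(\nabla(\zeta\bV^j)\big).
\]
Apply the Littlewood--Paley and Fefferman--Stein inequalities for each $\omega$, and
then \eqref{squares}. This gives $\E\|\zeta\bV\|_{H^{\theta,m}}^m\le C$ for every
cut-off $\zeta$, which is the assertion.
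\end{proof}

\subsection{Existence and uniqueness of regular solutions}\label{limit}

\begin{proof}[Proof of Theorem~\ref{main}]
If $p=\infty$, we replace $p$ by a large finite number. Let
$b_\eps,c_\eps,u_{0,\eps}$ be mollifications of the data, where $b,c$ are extended by
zero in time. Let $u_\eps$ be the corresponding solution. For smooth data,
\[
\mathcal Lu=-cu,\qquad
\mathcal L\partial_iu=-\partial_ib\cdot\nabla u-(\partial_ic)u-c\,\partial_iu.
\]
So $V=(u,\nabla u)$ solves \eqref{system} with $B$ a constant linear function of
$(b,c)$. Theorem~\ref{apriori} bounds $\sup_t\E\int\chi(|u_\eps|^n+|\nabla u_\eps|^n)$
for all $n$. Under the additional assumptions it also bounds
$\E\|\zeta u_\eps(t)\|^m_{H^{1+s,m}}$. Both bounds are uniform in $\eps$. Since
$b_\eps\to b$ and $c_\eps\to c$ in $L^2(dt\otimes\chi dy)$, any weak limit of $u_\eps$
is a regular solution, as in the proof of \cite[Theorem 2.17]{BFGM}.

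Let $u$ be any regular solution. Then $u-u_\eps$ solves the equation with coefficients
$b_\eps,c_\eps$ and source $h_\eps=(b_\eps-b)\cdot\nabla u+(c_\eps-c)u$. The
substitution $x\mapsto x+W_t$ (cf.\ \cite[Proposition 3.4]{BFGM}) turns this, for
almost every $\omega$, into a transport equation with coefficients smooth in $x$ and a
locally integrable source. With $Y$ the characteristics of $b_\eps$, it follows that
\[
|u-u_\eps|(t,y)\le e^{\sqrt T\,Q(c_\eps)}
\Big(|u_0-u_{0,\eps}|(Y^y_0)+\int_0^t|h_\eps|(r,Y^y_r)\,dr\Big).
\]
By Lemma~\ref{gir}, the exponential factor has bounded moments of all orders, and the
initial term tends to zero in $L^2(\nu)$. The function $Q(b_\eps-b,c_\eps-c)$ tends to
zero in $L^2(\mu)$ and is bounded in every $L^n(\mu)$, so its $L^4(\nu)$-norm tends to
zero. Finally, $u(r)$ is independent of $Y_r^y$. With
$G_r=\E(|u(r)|^2+|\nabla u(r)|^2)$, Lemma~\ref{gir} gives
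\[
\E\int\chi(y)(|u|^2+|\nabla u|^2)(r,Y^y_r)\,dy=\int G_r(\xi_r)\,d\nu
\le C\|G_r\|_{L^2(\chi)}\le C .
\]
By H\"older's inequality, $u_\eps(t)\to u(t)$ in $L^1(\chi dy\otimes\PP)$ for each $t$.
This proves uniqueness, and the estimate passes to the limit by lower semicontinuity.
\end{proof}

The same convergence holds for any smooth approximations that converge in
$L^2(dt\otimes\chi dy)$ and satisfy \eqref{F} uniformly.

\begin{proof}[Proof of Theorem~\ref{cont}]
For smooth data, \eqref{sCE} reads $\mathcal Lu=-(\diverg b)u$. This is \eqref{system}
with $B=(0,-b_1,\dots,-b_d)$, so Theorem~\ref{apriori} gives the bound in (a).

For (b), $(u,\nabla u)$ solves \eqref{system} with coefficient $B+F$. Here $B$ is block
diagonal and linear in $b$, while $F$ is linear in $\diverg b$ and maps the first block
into the second. Thus $R(B+F)=R(B)+R'(B)[F]$, and Lemmas~\ref{occ}(ii), \ref{gir}
and~\ref{multi} give the bound.

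All these bounds, and the $L^n$-bounds on $u$, are uniform under mollification and
translation. Weak limits are therefore solutions in the uniqueness class of
\cite[Theorem 3.14]{BFGM}. They inherit the bounds for almost every $t$, and by weak
continuity for every $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{flow}]
For smooth $b$, $X_t(x)$ is the endpoint of the backward characteristic for the drift
$-b(t-\cdot)$ and the Brownian motion $W_{t-\cdot}-W_t$. Hence $\nabla X_t$ is the value
at time $t$ of a solution of \eqref{system}, with $B$ linear in that drift and $V_0=I$.
Theorem~\ref{apriori} applies to it, and Lemma~\ref{gir} controls $X_t(x)-x$. The bounds
are uniform over mollified and cut-off approximations of $b$. The flows of these
converge weakly to $X_t$ by \cite[Lemma 4.9]{BFGM}.
\end{proof}

\section{The limit exponent}

To avoid any loss of integrability in the top order term, we estimate it with Young
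integrals, a tool used for regularization by noise in \cite{CG,GG}.

\begin{proof}[Proof of Theorem~\ref{endpoint}]
Put $m=m^*$. Consider \eqref{system} with smooth $a$ bounded in $L^qH^{s,p}$ and with
fixed $V_0\in C_c^\infty$. It suffices to show that the laws of
$\|\zeta V(t)\|_{H^{s,m}}$ are tight. The theorem then follows from the convergence in
Section~\ref{limit} and lower semicontinuity.

\smallskip
\emph{Step 1: Reduction to the top order term.} There is $\gamma\in(0,s)$ such that
\begin{equation}\label{gamma}
\|Q(\Delta_ja)\|_{L^n(\lambda)}\le C_n2^{-j\gamma}\qquad\text{for all large }n.
\end{equation}
For $q=2$, apply Bernstein's inequality from $L^p$ to $L^n$ and Lemma~\ref{occ}(i), with
$\gamma=s-d/p$. For $q>2$, apply them with a finite $p_1>p$ such that $d/p_1+2/q<1$ and
$\gamma=s-d/p+d/p_1>0$.

Lemma~\ref{occ}(i) also gives $[\Delta_ja]_m\le C2^{-js}$. Interpolating with
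\eqref{gamma}, we find that \eqref{interp} holds for $\tau<s$ with the better exponent
\[
\frac1{m(\tau)}=\frac{(\tau-\gamma)_+}{(s-\gamma)m}+\eta .
\]
Now repeat the proof of Theorem~\ref{apriori} with $2\delta<\gamma$. In \eqref{term} the
factor $v$ is bounded. Suppose that the orders $\tau_i$ of the coefficients in
\eqref{term} are all less than $s$. Since $\sum\tau_i\le s+2\delta$, we have
$\sum(\tau_i-\gamma)_+<s-\gamma$. For small $\eta$, such terms are bounded in $L^m(\nu)$
exactly as before.

The remaining terms have the form $R'(B_0)[F]v(\xi_0)$. Here $B_0$ is one of two fixed
linear functions of $a$, and $F$ is obtained from $a$ by multipliers of order $s$. Thus
$\|F\|_{L^qL^p}\le C$. Let $U$ be a ball containing the support of $\zeta$. We shall find
a random variable $\Lambda\ge0$, independent of $F$ and with $\E\Lambda\le C$, such that
for all $K$
\begin{equation}\label{noloss}
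\E\Big[1_{\{\Lambda\le K\}}\int_U|R'(B_0)[F](Y^y)|^m\,dy\Big]\le C_K\|F\|_{L^qL^p}^m .
\end{equation}
Steps 3--5 of the proof of Theorem~\ref{apriori}, with $\PP$ restricted to
$\{\Lambda\le K\}$, then give $\E[1_{\{\Lambda\le K\}}\|\zeta V(t)\|_{H^{s,m}}^m]\le C_K$.
This implies tightness.

\smallskip
\emph{Step 2: Variation norms.} Let $A(F)_r=\int_0^r\Div F(\rho,\xi_\rho)\,d\rho$. The
integral of $\partial_iF^i$ is the difference of the backward and the forward It\^o
integrals of $F^i$ against $\xi^i$. This is the decomposition of Lyons and Zheng
\cite{LyZ}. Given $\xi_t$, respectively $\xi_0$, these integrals are martingales in
their own direction of time, with brackets at most $Q(F)^2$. L\'epingle's inequality
\cite{Le} bounds the $\varrho$-variation of a continuous martingale, $\varrho>2$, by
the square root of its bracket in every $L^n$. Hence
\begin{equation}\label{lep}
\big\|\,\|A(F)\|_{\varrho\var}\big\|_{L^n(\lambda)}\le C\|Q(F)\|_{L^n(\lambda)},
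\qquad\varrho>2,\ 1<n<\infty.
\end{equation}
Next, $R'(B_0)[F]=R_t\int_0^tR_r^{-1}\,dA(F)_r\,R_r$, where $dR=dA(B_0)R$. Suppose that
$\|A(B_0)\|_{\varrho_0\var}\le K$ for some $\varrho_0<2$. The standard estimate for
linear Young equations bounds the supremum and the $\varrho_0$-variation of $R$ and
$R^{-1}$ by $C_K$. Young's inequality for integrals then gives (see \cite{FV} for both)
\begin{equation}\label{young}
|R'(B_0)[F]|\le C_K\|A(F)\|_{\varrho\var}\qquad\text{if }1/\varrho+1/\varrho_0>1 .
\end{equation}

\smallskip
\emph{Step 3: Bounds uniform in $y$.} Put $L=2+d/p$. Bernstein's inequality bounds
$\Delta_ja$ and its first two derivatives by $C2^{jL}$ in $L^2L^\infty$. In particular
$\|A(\Delta_jB_0)\|_{1\var}\le C2^{jL}$. Interpolate this bound, with a small weight,
against \eqref{lep} and \eqref{gamma}, taking $\varrho$ close to $2$. We obtain
$\varrho_0<2$ such that $\|A(\Delta_jB_0)\|_{\varrho_0\var}$ is $O(2^{-j\gamma/2})$ in
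every $L^n(\mu)$. Let
\[
f_j(y)=\|A(\Delta_jB_0)(Y^y)\|_{\varrho_0\var}+Q(\Delta_jb)(Y^y)
+\Big|\int_0^t\Delta_jb(r,Y^y_r)\cdot\overleftarrow{dW}_r\Big|,
\]
where the first term is summed over the two choices of $B_0$. By \eqref{transfer} and the
Burkholder--Davis--Gundy (BDG) inequality, $f_j=O(2^{-j\gamma/2})$ in every
$L^n(U\times\Omega)$.

The last assertion of Theorem~\ref{apriori}, applied on $[r,t]$ with $V_0=I$, bounds
$\nabla_yY^y_r$ in every $L^n(U\times\Omega)$, uniformly in $r$. Differentiating inside
the three norms, we get $\nabla f_j=O(2^{jL})$ in these spaces. For large $n$, the
inequality
\[
\sup_Uf_j\le C\|f_j\|_{L^n(U)}^{1-d/n}\|f_j\|_{W^{1,n}(U)}^{d/n}
\]
gives $\E\sup_Uf_j\le C2^{-j\gamma/4}$. Set $\Lambda=\sum_j\sup_Uf_j$.

On $\{\Lambda\le K\}$, for almost every $y\in U$, the path $Y^y$ belongs to
\[
G_K=\{\|A(B_0)\|_{\varrho_0\var}\le K,\ \mathcal E\le e^{K+K^2/2}\}.
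\]
So the left side of \eqref{noloss} is at most
$C\int_{G_K}|R'(B_0)[F]|^m\mathcal E\,d\mu$. Now apply \eqref{young} with $\varrho>2$
close to $2$, then \eqref{lep} and Lemma~\ref{occ}(i).
\end{proof}

\section{Counterexamples}

In this section $d\ge2$, $s>0$ and $c=0$. For a smooth compactly supported scalar function
$g$, we write $\langle g\rangle_m=\|Q(g)\|_{L^m(\lambda)}$, computed on any time interval
containing its support.

\subsection{An oscillating drift}

Let $g\in C_c^\infty((0,t)\times\R^d)$ and $v\in C_c^\infty(\R^d)$. Let $u_N$ solve the sTE
with initial value $v$ and drift $f_Ne_d$, where $f_N=N^{-s}\cos(Nx_1)g$. Then
\begin{equation}\label{normf}
\|f_N\|_\infty\to0,\qquad\limsup_{N\to\infty}\|f_N\|_{L^qH^{s,p}}\le\|g\|_{L^qL^p}.
\end{equation}
Indeed, $N^{-s}e^{\mp iNx_1}(1-\Delta)^{s/2}(e^{\pm iNx_1}g)\to g$ in the Schwartz space,
uniformly in time. Define
\[
M_N(x)=\int_0^te^{iNW^1_r}g(r,x+W_r)\,dW_r^1 .
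\]

\begin{lemma}\label{osc}
Let $\sigma>0$ and $1<m<\infty$. There are $C,c_0>0$, independent of $g,v,t,N$, and random
variables $\epsilon_N\to0$ in probability, such that
\begin{gather}
CN^{1+s-\sigma}\|u_N(t)\|_{H^{\sigma,m}}\ge\|M_N\,\partial_dv\|_{L^m}-\epsilon_N,\label{lower}\\
\PP\big(\|M_N\|_{L^m}\ge c_0\langle g\rangle_m\big)\ge c_0 .\label{PZ}
\end{gather}
\end{lemma}

\begin{proof}
Error terms $O(\cdot)$ are measured in $L^m(dx\otimes\PP)$, and $g$ is evaluated at
$(r,x+W_r)$. It\^o's formula for $e^{iNW^1}g$ and the BDG inequality give
\begin{equation}\label{ito}
N\int_0^\rho e^{iNW^1}g\,dr=2i\int_0^\rho e^{iNW^1}g\,dW^1
+2i\int_0^\rho e^{iNW^1}\partial_1g\,dr+O(N^{-1}),
\end{equation}
also with the supremum over $\rho$ inside the norm. So the left side is $O(1)$. Apply this
to the derivatives of $g$. We find that $Z_N=N\int_0^te^{iNW^1}g\,dr$ satisfies
\[
Z_N=2iM_N+O(N^{-1}),\qquad\nabla Z_N=O(1).
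\]
Moreover, $I=\sup_\rho|\int_\rho^tf_N(r,x+W_r)\,dr|$ is $O(N^{-1-s})$, and
$I\le CN^{-s}$ pointwise.

Let $y=x+W_t$. The characteristic $Y^y_r$ differs from $x+W_r$ only in its last coordinate,
and $|\partial_df_N|\le CN^{-s}$. By Gronwall's lemma the difference is at most $CI$.
Taylor's formula for $v(Y_0^y)$ therefore gives
\[
u_N(t,x+W_t)=v(x)-N^{-1-s}\,\partial_dv(x)\operatorname{Re}\big(e^{iNx_1}Z_N(x)\big)+O(N^{-1-2s}).
\]
Let $\Pi_N$ have symbol $\psi(\cdot/N-e_1)$, where $\psi\in C_c^\infty(\BB_{1/2})$ and
$\psi(0)=1$. Then $\|\Pi_Nw\|_{L^m}\le CN^{-\sigma}\|w\|_{H^{\sigma,m}}$, and $\Pi_Nv$ decays
faster than any power of $N$. For every $Z\in W^{1,m}$, both
$\Pi_N(e^{iNx_1}Z)-e^{iNx_1}Z$ and $\Pi_N(e^{-iNx_1}\bar Z)$ have $L^m$-norm at most
$C\|\nabla Z\|_{L^m}/N$. Applying $\Pi_N$ to the expansion proves \eqref{lower}.

By the BDG inequality, $\E\|M_N\|_{L^m}^m$ is comparable to $\langle g\rangle_m^m$. Let
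$\Gamma_\rho$ be the running maximum of the $L^m$-norm of the stochastic integral up to time
$\rho$. The conditional BDG inequality and translation invariance give
$\E[\Gamma_t-\Gamma_\rho\mid\mathcal F_\rho]\le C\langle g\rangle_m$. The energy inequality for
continuous increasing processes then yields $\E\Gamma_t^n\le n!\,(C\langle g\rangle_m)^n$.
Now \eqref{PZ} follows from the Paley--Zygmund inequality.
\end{proof}

\subsection{Norm inflation}

Fix $u_0\in C_c^\infty$ with $u_0(x)=x_d$ on $\BB_3$. Let $u^f$ denote the solution with drift
$f$ and initial value $u_0$.

\begin{lemma}\label{inflate}
Assume one of (a)--(d) in Theorem~\ref{counter}. For all small $\tau>0$ and all
$\vartheta,K>0$ there is a drift $f\in C_c^\infty((0,\tau)\times\BB_1)$ with
\[
\|f\|_{L^2L^\infty}+\|f\|_{L^qH^{s,p}}\le\vartheta,\qquad
\PP\big(\|u^f(\tau)\|_{H^{\sigma,m}}>K\big)>c_0/2 .
\]
\end{lemma}

\begin{proof}
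Take $\tau$ so small that $\sup_{r\le\tau}|W_r|\le1$ outside an event of probability $c_0/8$.

\smallskip
\emph{Cases (a)--(c).} We use $f=f_Ne_d$ with $g\in C_c^\infty((0,\tau)\times\BB_1)$ and $N$
large. On the event just described, $\partial_du_0=1$ on the support of $M_N$. By
\eqref{normf} and Lemma~\ref{osc}, any small nonzero $g$ works in case (a). In cases (b) and
(c) it suffices to show that $\langle g\rangle_m/\|g\|_{L^qL^p}$ is unbounded. Below, $G$ is a
fixed nonzero bump function and $\eps\to0$.
\begin{itemize}
\item If $q<2$, take $g=G(r/\eps,x)$. The ratio is at least $c\,\eps^{1/2-1/q}$.
\item If $p<2$, take $g=G(r,x)h(x_1/\eps)$ with $h$ smooth and $1$-periodic. Applying
\eqref{ito} to the Fourier modes of $h^2$ gives $Q(g)\to\|h\|_{L^2(0,1)}Q(G)$ in measure. The
lower limit of the ratio is thus at least $c\|h\|_{L^2(0,1)}/\|h\|_{L^p(0,1)}$, which can be
arbitrarily large.
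\item If $m>m_1$, take $g=G(r/\eps^2,x/\eps)$. The ratio is $c\,\eps^{1+d/m-d/p-2/q}$.
\item If $m>m_2$, take $g=\phi(r)G(x/\eps)$ with $\phi$ a bump in time. Since $m>2$, $Q(g)^m$
is superadditive over time intervals. Intervals of length $\eps^2$ give
$\langle g\rangle_m^m\ge c\,\eps^{m+d-2}$. The ratio is at least $c\,\eps^{1+(d-2)/m-d/p}$,
which settles $d\ge3$. If $d=p=2$, then $\eps^{-2}Q(g)^2$, as a function of the starting
point, is a mollification of a reflected, weighted occupation measure of $W$. That measure is
singular, so the $L^{m/2}$-norm tends to infinity a.s. By Fatou's lemma
$\langle g\rangle_m/\eps\to\infty$, whereas $\|g\|_{L^qL^2}=c\,\eps$.
\end{itemize}

\emph{Case (d).} Here $q<\infty$ and $d/m=d/p+2/q-1$, so the ratio in the third item is a
positive constant. We first amplify the gradient of the solution. Let $\Theta>0$, let $J$ be
a large integer, and put
\[
t_0=\tau/2,\qquad\ell=\log J,\qquad L=3e^\Theta\ell .
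\]
Take $\eps$ so small that $2^J\eps^2<t_0$ and $2L2^{J/2}\eps<1$. Choose a smooth $\beta$,
supported in $\{\eps^2<t_0-r<2^J\eps^2\}$, with $0\le\beta\le C\Theta/J$ and
$\int\beta(r)(t_0-r)^{-1}dr=\Theta$. With $\phi\in C_c^\infty(\BB_2;[0,1])$ equal to one on
$\BB_1$, set
\[
h(r,x)=-\frac{\beta(r)}{t_0-r}\,x_d\,\phi\Big(\frac{x}{L\sqrt{t_0-r}}\Big)e_d .
\]
Scaling and the assumption $s\le d/p+2/q-1$ give
\[
\|h(r)\|_\infty\le C\beta(r)L(t_0-r)^{-1/2},\qquad
\|h(r)\|_{H^{s,p}}\le C\beta(r)L^{1+d/p-s}(t_0-r)^{-1/q}.
\]
For fixed $\Theta$, the norm of $h$ in $L^2L^\infty\cap L^qH^{s,p}$ is therefore
$O((\log J)^CJ^{-1/2})$.

A union bound over dyadic scales shows that, with probability at least $1-CJe^{-c\ell^2}$,
\[
\sup_{|r-t_0|\le\rho}|W_r-W_{t_0}|\le(\ell-1)\sqrt\rho
\qquad\text{for all }\rho\in[\eps^2,2^J\eps^2].
\]
Work on this event, intersected with $\{\sup_{r\le\tau}|W_r|\le1\}$. By Gronwall's lemma, the
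backward characteristics from $\{t_0\}\times\BB_{\ell\eps}$ satisfy
$|Y_r|\le2e^\Theta\ell\sqrt{t_0-r}$ on the support of $\beta$. They thus see only the linear
part of $h$, and they end in $\BB_2$. Hence $\partial_du^h(t_0)=e^\Theta$ on $\BB_{\ell\eps}$.

Next let $g$ be a multiple of $G((r-t_0)/\eps^2,x/\eps)$, where
$G\in C_c^\infty((0,1)\times\BB_1)$, normalized by $\|g\|_{L^qL^p}=\vartheta/2$. Then
$\langle g\rangle_m=c\,\vartheta$. Apply Lemma~\ref{osc} on $[t_0,t_0+\eps^2]$, conditionally
on $\mathcal F_{t_0}$, with $v=u^h(t_0)$. On our event, $M_N$ is supported in
$\BB_{\ell\eps}$. So for $f=h+f_Ne_d$ and large $J$ and $N$, we have
$\|u^f(\tau)\|_{H^{1+s,m}}\ge c\,e^\Theta\vartheta$ with probability greater than $c_0/2$.
Choose $\Theta$, then $J$, then $\eps$, and finally $N$.
\end{proof}

\subsection{Irregular solutions}

\begin{proof}[Proof of Theorem~\ref{counter}]
Write $\|\cdot\|$ for the norm of $H^{\sigma,m}$, with the value $\infty$ allowed. We construct
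times $\tau_n\downarrow0$ and drifts $f^n\in C_c^\infty((\tau_{n+1},\tau_n)\times\BB_1)$, and
set $b=\sum_nf^n$.

Given $f^1,\dots,f^{n-1}$, choose a small $\tau_n\le1/n$ below their time supports. The flow
from $\tau_n$ to $\tau_1$ depends only on these drifts. Its derivatives, and those of its
inverse, obey deterministic bounds. Hence $\|u(\tau_n)\|\le C_n\|u(\tau_1)\|$, whatever the
drift is before time $\tau_n$. Take $f^n$ from Lemma~\ref{inflate}, with $\tau=\tau_n$,
$K=nC_n$ and $\vartheta=\vartheta_n\le2^{-n}$. Then $b\in L^2L^\infty\cap L^qH^{s,p}$.

By Section~\ref{limit}, the regular solution $u$ is the limit of the solutions for the partial
sums of $b$. The method of characteristics then gives
\[
\|u(\tau_n)-u^{f^n}(\tau_n)\|_\infty\le\|\nabla u_0\|_\infty\sum_{i>n}\|f^i\|_{L^1L^\infty}.
\]
The norm $\|\cdot\|$ is lower semicontinuous under uniform convergence. If each $\vartheta_i$
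is chosen small enough in terms of the preceding drifts, we therefore still have
$\PP(\|u(\tau_n)\|>nC_n)\ge c_0/2$ for every $n$. It follows that
$\PP(\|u(\tau_1)\|=\infty)\ge c_0/2$.

The flow between any two positive times is smooth, so the event $\{\|u(t)\|=\infty\}$ does not
depend on $t>0$. It belongs to the germ $\sigma$-field of $W$ at time zero, and has probability
one by Blumenthal's law. Since $u(t)$ has compact support, on this event it does not belong to
$H^{\sigma,m}_{\loc}$.
\end{proof}

\end{document}
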